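\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\overline{\mathcal{P}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\overline{\mathcal{L}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\ri}{\operatorname{ri}}

\title{Fundamental Theorem of Asset Pricing under Transaction Costs\\ for General Families of Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

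\begin{document}
\maketitle

\begin{abstract}
We study discrete time markets with proportional transaction costs in which the priors form an arbitrary analytic set of measures on the path space. This set need not be dominated, convex, or stable under pasting. For a money market account and one stock, we show that quasi-sure no-arbitrage holds if and only if there is a family of consistent price systems with the same polar sets as the priors. This removes the product structure from the theorem of Bayraktar and Zhang. For any number of assets, we characterize the existence of consistent and of strictly consistent price systems, with neither product structure nor efficient friction, through conditions in which the hedge may depend on the model. In the strict case a single hedge suffices if the priors have product form, and also for all analytic families under the continuum hypothesis.
\end{abstract}

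\section{Introduction}

A Fundamental Theorem of Asset Pricing (FTAP) identifies the markets that admit linear pricing rules with those that admit no arbitrage. In discrete time and under one probability measure, the frictionless theorem is due to Dalang, Morton and Willinger \cite{DMW}. Under proportional transaction costs the pricing rules are the consistent price systems (CPS's). Grigoriev \cite{Gri} showed that with two assets their existence is equivalent to no-arbitrage. With more assets this fails. Strictly consistent price systems (SCPS's) were characterized by Kabanov, R\'asonyi and Stricker \cite{KRS02} under efficient friction and by Schachermayer \cite{Sch} in general; see also \cite{KRS03,Rok}. K\"uhn and Molitor \cite{KM} characterized the existence of a CPS.

Model uncertainty replaces the measure by a possibly non-dominated family $\cP$. Bouchard and Nutz \cite{BN15} proved the frictionless FTAP when $\cP$ has \emph{product form}: a convex set of one-period models is given at each node, and $\cP$ consists of all their concatenations. In this framework Bayraktar and Zhang \cite{BZ} extended Grigoriev's theorem, and treated several assets under efficient friction. The related results of Bouchard and Nutz \cite{BN16}, Bouchard, Deng and Tan \cite{BDT} and Bayraktar and Burzoni \cite{BB} assume both product form and efficient friction. Burzoni and \v{S}iki\'c \cite{BS} dispense with efficient friction in a pointwise setting without priors. Product form is what makes dynamic programming possible, and it is retained when the measurability assumptions are relaxed \cite{BCI}. It is nevertheless restrictive. Independent returns with one unknown law, Wasserstein balls on the path space, and families defined by marginal or moment constraints typically violate it.

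Less is known without product form, even in frictionless markets. Burzoni and Maggis \cite{BM} allow any $\cP$ and use a stronger no-arbitrage condition, in which the strategy may depend on the prior. They obtain approximate martingale measures, whose limits may charge polar sets. Chau \cite{Chau} works with a continuously parametrized family of price processes on one probability space.

We prove that the main theorem of \cite{BZ} holds for \emph{every analytic} family $\cP$, with the same no-arbitrage condition (Theorem \ref{main}). The pricing measures are exact and charge no polar set. Analyticity cannot be dropped, and for product families we recover the conclusion of \cite{BZ} in full. To our knowledge the result is new even for zero spread, and the argument also removes product form from the FTAP of \cite{BN15} without options (Corollary \ref{frictionless}).

Since there are no one-period models to paste, we reduce the problem to a single measure in two steps.

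\emph{Enlargement}: a given prior is dominated by a measure $R$ so large that a position which is $R$-a.s.\ solvent at a later date is quasi-surely so, once it is set to zero on an $R$-null event known in advance.

\emph{Transfer}: an arbitrage under $R$ is followed until one of these null events occurs, and is then liquidated. The result is a quasi-sure arbitrage.

The first step rests on a theorem of Mokobodzki on analytic sets of measures \cite[Chapter IX]{KL}, \cite{Tal}. For frictionless product families, a reduction to arbitrage-free priors was obtained by measurable selection by Blanchard and Carassus \cite{BC}.

For several assets and analytic $\cP$ we characterize the existence of CPS's (Theorem \ref{cps}) and of SCPS's (Theorem \ref{scps}) without efficient friction. As in \cite{BM}, the conditions let the hedge depend on the model. For SCPS's we remove this dependence when $\cP$ has product form, which eliminates efficient friction from the multi-asset theorem of \cite{BZ}. We also remove it for all analytic $\cP$ under a set-theoretic axiom weaker than the continuum hypothesis; Nutz \cite{Nutz} used an axiom of this kind for superhedging. We do not know whether the axiom is necessary. Remark \ref{splif} identifies the obstruction.

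Section \ref{sec:model} describes the market and states the main theorem. Section \ref{sec:static} carries out the enlargement and Section \ref{sec:dynamic} the transfer. Section \ref{sec:multi} deals with several assets. The Appendix contains two auxiliary lemmas.

\section{The Financial Market Model and Main Results}\label{sec:model}

Fix a horizon $T\geq1$ and a Polish space $\Omega_1$. Put $\Omega_t:=\Omega_1^t$, with $\Omega_0$ a singleton, and $\Omega:=\Omega_T$. Let $\cF_t$ be the universal completion of the Borel $\sigma$-field of $\Omega_t$. Sets and functions on $\Omega_t$ are also viewed on $\Omega$. We write $\fP(X)$ for the Polish space of probability measures on a Polish space $X$. Throughout,
\[\cP\subseteq\fP(\Omega)\ \text{ is a nonempty analytic set.}\]
We use the following facts from \cite[Chapter 7]{BeS}. Analytic sets are universally measurable, and are preserved by countable unions and intersections and by Borel images and preimages. If $E\subseteq X\times Y$ is analytic, then $(x,p)\mapsto p(\{y:(x,y)\in E\})$ is upper semi-analytic on $X\times\fP(Y)$. Moreover, $E$ has a universally measurable selector on its projection (Jankov--von Neumann). For measurable closed-valued maps and their Castaing representations we refer to \cite[Chapter 14]{RW}.

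Let $\cC\subseteq\fP(\Omega)$ be analytic. A set in $\cF_T$ is \emph{$\cC$-polar} if it is null under all members of $\cC$. A \emph{mixture} of $\cC$ is a measure $\int Q\,m(dQ)$, where $m\in\fP(\fP(\Omega))$ and $m(\cC)=1$. Without further qualification, ``polar'' and ``quasi-surely'' (q.s.) refer to $\cP$. Define
\[\bP:=\{Q\in\fP(\Omega): Q(N)=0\text{ for every polar set }N\}.\]
Clearly $\bP$ and $\cP$ have the same polar sets. We write $Q\lll\cP$ if $Q\ll P$ for some $P\in\cP$.

We say that $\cP$ has \emph{product form} if there are nonempty sets $\cP_t(\omega)\subseteq\fP(\Omega_1)$, $\omega\in\Omega_t$, with analytic graphs, such that $\cP$ consists of all $P_0\otimes\cdots\otimes P_{T-1}$ with $P_t$ a universally measurable selector of $\cP_t$. If the sets $\cP_t(\omega)$ are convex we speak of \emph{convex product form}. This is the setting of \cite{BN15,BZ}.

\begin{remark}
A family of product form is automatically analytic. Indeed, the conditional laws $P_t(\omega)$ of $P\in\fP(\Omega)$ can be chosen jointly Borel in $(P,\omega)$ \cite[Proposition 7.27]{BeS}. Then $P\in\cP$ if and only if $P\{\omega:P_t(\omega)\in\cP_t(\omega)\}=1$ for each $t$, and these probabilities are upper semi-analytic in $P$.
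\end{remark}

The market consists of a money market account with zero interest and one stock. As in \cite{BZ}, the bid price $\underline S_t:\Omega_t\to\R$ is lower semi-analytic, the ask price $\overline S_t:\Omega_t\to\R$ is upper semi-analytic, and $0<\underline S_t\leq\overline S_t$. The solvent positions at time $t$ form the cone
\[K_t:=\{x=(x^0,x^1)\in\R^2: x^0+(x^1)^+\underline S_t-(x^1)^-\overline S_t\geq0\}.\]
Its dual cone $K_t^*=\{z\in\R^2_+:\underline S_tz^0\leq z^1\leq\overline S_tz^0\}$ has an analytic graph. A \emph{strategy} is a sequence of trades $\xi_0,\dots,\xi_T$, where $\xi_t$ is $\cF_t$-measurable with values in $-K_t$. Let $A_T$ be the set of terminal positions $\xi_0+\dots+\xi_T$.

\begin{definition}
NA$(\cP)$ holds if every $f\in A_T$ with $f\geq0$ q.s.\ vanishes q.s. We write NA$(R)$ for NA$(\{R\})$.
\end{definition}

\begin{definition}
A CPS is a pair $(Q,\tilde S)$ in which $\tilde S$ is a $Q$-martingale and $\underline S_t\leq\tilde S_t\leq\overline S_t$ $Q$-a.s.\ for all $t$.
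\end{definition}

\begin{theorem}\label{main}
For every nonempty analytic $\cP$, the following are equivalent.
\begin{itemize}
\item[(i)] NA$(\cP)$ holds.
\item[(ii)] For every $P\in\cP$ there is a CPS $(Q,\tilde S)$ with $P\ll Q\in\bP$.
\item[(iii)] For every $P\in\bP$ there is $R\in\bP$ such that $P\ll R$ and NA$(R)$ holds.
\end{itemize}
If $\cP$ has convex product form, the CPS in (ii) can be chosen with $Q\lll\cP$.
\end{theorem}

The last assertion is \cite[Theorem 1]{BZ}. In general, $Q\in\bP$ means that $Q$ is dominated by a mixture of priors (Lemma \ref{hull}). The next two remarks show that the theorem is sharp in two respects.

\begin{remark}
One cannot ask for $Q\lll\cP$ in general, even if $\cP$ is convex. Take $T=2$, $\Omega_1=[-1,2]$, and the frictionless price $S_0=S_1=3$, $S_2=3+\omega_2$. Let $\lambda$ be Lebesgue measure on $[0,1]$, and let $\cP$ be the convex hull of $\lambda\otimes\delta_2$ and the measures $\delta_{(u,\pm1)}$, $u\in[0,1]$. Then NA$(\cP)$ holds. A martingale measure in $\bP$ that dominates $\lambda\otimes\delta_2$ must have a non-atomic part on $[0,1]\times\{-1\}$, and no prior has one.

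No product family has the same polar sets as this $\cP$. For such a family, since $\{(u,1)\}$ is not polar and $\{(u,2)\}$ is, no member of $\cP_1(u)$ could charge $2$. This would make $[0,1]\times\{2\}$ polar.
\end{remark}

\begin{remark}
Analyticity cannot be omitted. By Grzegorek \cite{Grz}, there is a universally null set of reals with the cardinality of some set that is not Lebesgue null. Taking rational translates of the latter, we get $U\subseteq[0,1]$ of full outer measure and an injection $v:U\to(-1,0)$ with universally null range. Let $\Omega_1=[-1,1]$, $S_0=S_1=2$, $S_2=2+\operatorname{sign}\omega_2$, and
\[\cP=\{\lambda\otimes\delta_1\}\cup\{\delta_{(u,1)},\ \delta_{(u,v(u))}:u\in U\}.\]
A stock holding that makes no loss in the second period vanishes on $U$, hence $\lambda$-a.e. So NA$(\cP)$ holds. The graph of $v$ is null for every atomless measure, so it is universally measurable and every $Q\in\bP$ is purely atomic on $\{\omega_2<0\}$. Hence no martingale measure in $\bP$ dominates $\lambda\otimes\delta_1$.
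\end{remark}

\section{The Static Case}\label{sec:static}

This section concerns a single position in $\R^d$, and $d$ is arbitrary. We begin with a form of Mokobodzki's theorem, and include the capacity argument that proves it.

\begin{lemma}\label{moko}
Let $\cC\subseteq\fP(\Omega)$ be nonempty and analytic, and let $\mu\in\fP(\Omega_t)$. There are a $\cC$-polar Borel set $B\subseteq\Omega_t$ and a mixture $Q$ of $\cC$ such that $\mu(\,\cdot\setminus B)\ll Q$ on $\Omega_t$.
\end{lemma}

\begin{proof}
Identify $\Omega_t$, as a Borel space, with a Borel subset of $[0,1]$. Write $Q^t\in\fP([0,1])$ for the marginal of $Q\in\fP(\Omega)$ on $\Omega_t$. Countable convex combinations of mixtures are mixtures. So some mixture $Q$ maximizes the mass of the part of $\mu$ that is absolutely continuous with respect to $Q^t$. The remaining part $\nu$ is then singular to the marginal of every mixture. It suffices to find a $\cC$-polar Borel set carrying $\nu$.

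The analytic set $\{(Q',(Q')^t):Q'\in\cC\}$ is the range of a continuous map $\sigma\mapsto(Q_\sigma,\rho_\sigma)$ on $\mathbb N^{\mathbb N}$. For nonempty $U\subseteq\mathbb N^{\mathbb N}$ put
\[c(U):=\inf\Big\{\nu(1-f)+\sup_{\sigma\in U}\rho_\sigma(f):\ f:[0,1]\to[0,1]\text{ Borel}\Big\}.\]
We claim that $U_n\uparrow U$ implies $c(U_n)\uparrow c(U)$. Choose $f_n$ attaining $c(U_n)$ up to $1/n$. Along a subsequence, $\nu(1-f_n)\to a$ and $\sup_{U_n}\rho_\sigma(f_n)\to b$. By Mazur's lemma there are $g_n\in\operatorname{conv}(f_n,f_{n+1},\dots)$ that converge $\nu$-a.e. The function $f:=\liminf g_n$ satisfies $\nu(1-f)=a$, and $\rho_\sigma(f)\leq b$ for $\sigma\in U$ by Fatou's lemma. Hence $c(U)\leq a+b=\lim c(U_n)$.

Suppose $c(\mathbb N^{\mathbb N})>\varepsilon>0$. By the claim we can choose $n_1,n_2,\dots$ successively so that the sets $V_k:=\{\sigma:\sigma_i\leq n_i\text{ for }i\leq k\}$ satisfy $c(V_k)>\varepsilon$. Their intersection $V$ is compact, and every open set containing $V$ contains some $V_k$. With $f$ ranging over continuous $[0,1]$-valued functions, the minimax theorem gives
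\[\inf_f\max_{m\in\fP(V)}\Big[\nu(1-f)+\int\rho_\sigma(f)\,m(d\sigma)\Big]=\max_{m\in\fP(V)}\inf_f\Big[\nu(1-f)+\int\rho_\sigma(f)\,m(d\sigma)\Big].\]
The right side is zero because $\nu\perp\int\rho_\sigma\,m(d\sigma)$. So for some continuous $f$, the open set $\{\sigma:\nu(1-f)+\rho_\sigma(f)<\varepsilon\}$ contains $V$, and therefore some $V_k$. This contradicts $c(V_k)>\varepsilon$.

Thus there are $f_n$ with $\nu(1-f_n)+\sup_\sigma\rho_\sigma(f_n)\leq2^{-n}$. Take $B:=\Omega_t\cap\{f_n\to1\}$.
\end{proof}

\begin{lemma}\label{hull}
$\bP$ consists of the measures dominated by a mixture of $\cP$. It is analytic and contains its mixtures.
\end{lemma}

\begin{proof}
Mixtures of measures that vanish on polar sets vanish on polar sets. Conversely, Lemma \ref{moko} with $t=T$ shows that each member of $\bP$ is dominated by a mixture of $\cP$. Finally, $\{m:m(\cP)=1\}$ is analytic, the barycenter map is continuous, and absolute continuity is a Borel relation. So $\bP$ is analytic.
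\end{proof}

Call a subset of $\bP$ \emph{stable} if it is analytic and contains its mixtures; the empty set is allowed. Call $\cD\subseteq\bP$ \emph{rich} if it is closed under countable convex combinations and every member of $\bP$ is dominated by a member of $\cD$. For example, $\bP$ is rich. Let $\cO$ be the collection of closed balls in $\R^d$ with rational center and positive rational radius. A \emph{test} is a family $(\cC_O)_{O\in\cO}$ of stable sets. One should think of $\cC_O$ as the models in which all positions in $O$ are unacceptable.

\begin{proposition}\label{enlarge}
Let countably many tests, a rich set $\cD$ and $P\in\bP$ be given. There is $R\in\cD$ with $P\ll R$ and the following property. Let $(\cC_O)$ be one of the tests, let $t\leq T$, and let $x$ be an $\cF_t$-measurable position such that
\begin{equation}\label{pass}
Q(x\in O)=0\quad\text{for all }O\in\cO\text{ and all }Q\in\cC_O\text{ with }Q\ll R.
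\end{equation}
Then there is a Borel set $B\subseteq\Omega_t$ such that $R(B)=1$, $x1_B$ is Borel, and $B\cap\{x\in O\}$ is $\cC_O$-polar for every $O\in\cO$.
\end{proposition}

\begin{proof}
Enumerate as $(\cC_j,t_j)$ all pairs consisting of a nonempty stable set occurring in the tests and a date. Choose $R_1\in\cD$ dominating $P$. Given $R_n$, Lemma \ref{moko} provides $\cC_j$-polar Borel sets $B^n_j\subseteq\Omega_{t_j}$ and measures $Q^n_j\in\cC_j$ with
\[R_n(\,\cdot\setminus B_j^n)\ll Q_j^n\quad\text{on }\Omega_{t_j}.\]
Choose $R_{n+1}\in\cD$ dominating all the $Q_j^n$. Put $R:=\sum_n2^{-n}R_n\in\cD$ and $B_j:=\bigcup_nB_j^n$. The set $B_j$ is $\cC_j$-polar.

Let $x$ satisfy \eqref{pass}, and let $(\cC_O,t)=(\cC_j,t_j)$. Since $Q_j^n\ll R$, we have $Q_j^n(x\in O)=0$. Hence $R_n(\{x\in O\}\setminus B_j)=0$ for every $n$, and $\{x\in O\}\setminus B_j$ is $R$-null. Take for $B$ a Borel set of full $R$-measure that avoids these countably many null sets and on which $x$ is Borel.
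\end{proof}

Call a closed-valued map $F$ from $\Omega$ to $\R^d$ \emph{regular} if $\{F\cap O=\emptyset\}$ is analytic for every $O\in\cO$. Finite unions of regular maps are regular. A closed convex cone $K$ whose dual has an analytic graph is regular, because $K\cap O=\emptyset$ if and only if $\max_{y\in O}\ab{y,z}<0$ for some $z\in K^*$.

\begin{corollary}\label{transfer}
Let countably many regular maps and $P\in\bP$ be given. There is $R\in\bP$ with $P\ll R$ and the following property. If $F$ is one of the maps, $x$ is $\cF_t$-measurable and $x\in F$ $R$-a.s., then there is a Borel set $B\subseteq\Omega_t$ such that $R(B)=1$, $x1_B$ is Borel, and $x\in F$ q.s.\ on $B$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{enlarge} to the tests $\cC_O:=\{Q\in\bP:Q(F\cap O=\emptyset)=1\}$. If $x\in F$ $R$-a.s., then \eqref{pass} holds, and we obtain $B$. Suppose that a prior charges $B\cap\{x\notin F\}$. As $F$ is closed-valued, it charges $B\cap\{x\in O\}\cap\{F\cap O=\emptyset\}$ for some $O$. Conditioning on this event gives a member of $\cC_O$ that charges $B\cap\{x\in O\}$, a contradiction.
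\end{proof}

Without friction, arbitrage can be detected one period at a time, so this already gives an FTAP.

\begin{corollary}\label{frictionless}
Let $S_t:\Omega_t\to\R^d$ be Borel. The following are equivalent.
\begin{itemize}
\item[(i)] For every adapted $h$, if $\sum_{t<T}\ab{h_t,S_{t+1}-S_t}\geq0$ q.s., then the sum vanishes q.s.
\item[(ii)] Every $P\in\cP$ is dominated by some $Q\in\bP$ under which $S$ is a martingale.
\end{itemize}
\end{corollary}

\begin{proof}
Assume (i), and apply Corollary \ref{transfer} to $F_t:=\{y:\ab{y,S_{t+1}-S_t}\geq0\}$, $t<T$. If $h$ is $\cF_t$-measurable and $h\in F_t$ $R$-a.s., then $h1_B\in F_t$ q.s. By (i), $\ab{h,S_{t+1}-S_t}=0$ $R$-a.s. So no period admits an arbitrage under $R$, and \cite{DMW} yields a martingale measure $Q\sim R$. The converse follows from the easy half of \cite{DMW}, applied under each $Q$.
\end{proof}

\section{The Dynamic Case}\label{sec:dynamic}

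With transaction costs a position may have to be carried over several periods before it can be closed. For $t<T$ and $R\in\fP(\Omega)$, let $\cL_t(R)$ be the set of $\cF_t$-measurable positions $x$ such that
\begin{equation}\label{liq}
x+\xi_{t+1}+\dots+\xi_T=0\quad R\text{-a.s.}
\end{equation}
for some strategy $\xi$. Define $\cL_t(\cP)$ in the same way, with \eqref{liq} holding q.s. Note that $R\ll R'$ implies $\cL_t(R')\subseteq\cL_t(R)$.

In the market of Section \ref{sec:model}, consider the regular maps
\[H_t:=K_{t+1}\cup\dots\cup K_T,\qquad t<T.\]
On the event $\{x\in H_t\}$, a position $x$ can be closed by waiting for the first date $s>t$ with $x\in K_s$ and trading $-x$. This rule makes no reference to a model. The set $H_t$ is a cone, and $H_t+\R^2_+\subseteq H_t$. It need not be convex, but each of its two halves
\[\Big\{x^1\geq0,\ x^0+x^1\max_{s>t}\underline S_s\geq0\Big\},\qquad\Big\{x^1\leq0,\ x^0+x^1\min_{s>t}\overline S_s\geq0\Big\}\]
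is convex.

For the next two results, fix $P\in\bP$, and let $R$ be given by Corollary \ref{transfer} for $H_0,\dots,H_{T-1}$.

\begin{lemma}\label{wait}
Under NA$(\cP)$, every $x\in\cL_t(R)$ satisfies $x\in H_t$ $R$-a.s.
\end{lemma}

\begin{proof}
We use backward induction, the case $t=T-1$ being clear. Let $t<T-1$. By \eqref{liq}, $x=y+k$ with $k:=-\xi_{t+1}\in K_{t+1}$ and $y\in\cL_{t+1}(R)$. By the induction hypothesis and the choice of $R$, there is $B\in\cF_{t+1}$ such that $R(B)=1$ and $y\in H_{t+1}$ q.s.\ on $B$. In particular $y,k\in H_t$ $R$-a.s. On $\{y^1k^1\geq0\}$ they lie in the same half of $H_t$, so $x\in H_t$ there.

On $D:=B\cap\{y^1k^1<0\}$ define
\[\alpha:=1\wedge\frac{|k^1|}{|y^1|},\qquad\beta:=1\wedge\frac{|y^1|}{|k^1|},\qquad w:=\alpha y+\beta k.\]
Then $w^1=0$ and $\max(\alpha,\beta)=1$. On the event $D\cap\{w^0<0\}\in\cF_{t+1}$, trade $-\beta k$ at time $t+1$, and trade $-\alpha y$ at the first date $s>t+1$ with $y\in K_s$. Do nothing elsewhere. On this event the terminal position is q.s.\ $(-w^0,0)$, so NA$(\cP)$ forces the event to be polar. Hence $w\in\R^2_+$ $R$-a.s.\ on $D$. Now
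\[x=w+(1-\alpha)y+(1-\beta)k,\]
and at least one of the last two terms is zero. It follows that $x\in H_t$ $R$-a.s.\ on $D$.
\end{proof}

\begin{proposition}\label{single}
NA$(\cP)$ implies NA$(R)$.
\end{proposition}

\begin{proof}
Let $\xi$ be a strategy with positions $x_t:=\xi_0+\dots+\xi_t$, and suppose $x_T\geq0$ $R$-a.s. Since $\R^2_+\subseteq K_T$, we have $x_t\in\cL_t(R)$ for $t<T$. By Lemma \ref{wait} and the choice of $R$, there are $B_t\in\cF_t$ with $R(B_t)=1$ and $x_t\in H_t$ q.s.\ on $B_t$. Put $B_T:=\{x_T\geq0\}$ and
\[\tau:=\inf\{t\leq T:\omega\notin B_t\},\qquad\inf\emptyset:=\infty.\]
Define a new strategy as follows. It makes the trades $\xi_t$ for $t<\tau$. On $\{\tau=0\}$ it never trades. On $\{\tau=t\}$ with $1\leq t\leq T$, it holds $x_{t-1}$ until the first date $s\geq t$ with $x_{t-1}\in K_s$, and then trades $-x_{t-1}$. Such a date exists q.s., because $\{\tau=t\}\subseteq B_{t-1}$.

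The terminal position of this strategy is q.s.\ $x_T1_{\{\tau=\infty\}}\geq0$. By NA$(\cP)$ it vanishes q.s. As $R\in\bP$ and $R(\tau=\infty)=1$, we get $x_T=0$ $R$-a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use Grigoriev's theorem \cite{Gri}, \cite[Theorem 3.2.15]{KSa}: for a single measure $R$, NA$(R)$ holds if and only if there is a CPS $(Q,\tilde S)$ with $Q\sim R$.

Proposition \ref{single} gives (i)$\Rightarrow$(iii), and Grigoriev's theorem gives (iii)$\Rightarrow$(ii). Assume (ii), and let $f\in A_T$ be nonnegative q.s. Given $P\in\cP$, take the corresponding $Q$. Then $f\geq0$ $Q$-a.s.\ and NA$(Q)$ holds. So $f=0$ $Q$-a.s., and hence $P$-a.s. This proves (i). The last assertion follows from Lemma \ref{purify}, applied to a Borel version of $\tilde S$ and the sets $\{\underline S_t\leq\tilde S_t\leq\overline S_t\}$.
\end{proof}

\section{The Multi-dimensional Extension}\label{sec:multi}

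Now let $K_t(\omega)\subseteq\R^d$, $\omega\in\Omega_t$, be closed convex cones containing $\R^d_+$, with $K_t\neq\R^d$ q.s. Assume that the dual cones $K_t^*$ have analytic graphs. Put $K_t^0:=K_t\cap(-K_t)$. Efficient friction means $K_t^0=\{0\}$, and is not assumed. Strategies, $A_T$, $\cL_t(R)$ and $\cL_t(\cP)$ are defined as before. Let $\Delta$ be the unit simplex of $\R^d$, and $\mathbf 1:=(1,\dots,1)$.

\begin{definition}
A CPS on $[u,T]$ is a pair $(Q,Z)$ in which $(Z_t)_{t=u}^T$ is a $Q$-martingale with $Z_t\in K_t^*\cap\Delta$ $Q$-a.s. We omit the interval if $u=0$. An SCPS is a CPS with $Z_t\in\ri K_t^*$ $Q$-a.s.\ for all $t$.
\end{definition}

The restriction to $\Delta$ is only a normalization. If $Y$ is a nonzero $R$-martingale with $Y_t\in K_t^*$, then
\begin{equation}\label{norm}
\frac{dQ}{dR}:=\frac{\ab{\mathbf 1,Y_T}}{E^R\ab{\mathbf 1,Y_T}},\qquad Z_t:=\frac{Y_t}{\ab{\mathbf 1,Y_t}}
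\end{equation}
defines a CPS, and $Q\sim R$ if $Y_T\neq0$ a.s.

With more than two assets, no-arbitrage does not yield a CPS even under a single measure \cite{Sch}, so limits must be allowed. A \emph{free lunch} is a non-polar set $B\in\cF_T$ such that, for every $R\in\bP$, the claim $1_B\mathbf 1$ is a limit in $R$-probability of elements of $A_T$.

\begin{theorem}\label{cps}
There is no free lunch if and only if for every $P\in\cP$ there is a CPS $(Q,Z)$ with $P\ll Q\in\bP$.
\end{theorem}

For SCPS's no limits are needed.

\begin{definition}
NA$^\ell(\cP)$ holds on $[u,T]$ if, for every strategy, $\xi_u+\dots+\xi_T=0$ q.s.\ implies $\xi_t\in K_t^0$ q.s.\ for $t=u,\dots,T$. We omit the interval if $u=0$.
\end{definition}

Thus a round trip without loss can consist only of reversible trades. For a single measure this condition appears in \cite{KRS03,Sch}, and it is equivalent to Schachermayer's robust no-arbitrage \cite{Rok}. We also need the cone
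\[\bL_t:=\bigcap_{R\in\bP}\cL_t(R)\ \supseteq\ \cL_t(\cP)\]
of positions that can be closed in every model, by trades that may depend on the model.

\begin{theorem}\label{scps}
Consider the following statements.
\begin{itemize}
\item[(i)] NA$^\ell(\cP)$ holds.
\item[(ii)] For every $P\in\cP$ there is an SCPS $(Q,Z)$ with $P\ll Q\in\bP$.
\item[(i$'$)] For every $t<T$, the cone $\{x\in\bL_t:x\in-K_t\text{ q.s.}\}$ is a linear space.
\item[(ii$'$)] For every $P\in\bP$ there is an SCPS $(Q,Z)$ with $P\ll Q\in\bP$.
\end{itemize}
Then (i$'$)$\Leftrightarrow$(ii$'$)$\Rightarrow$(ii)$\Rightarrow$(i). All four are equivalent under either of the following assumptions:
\begin{itemize}
\item[(a)] $\cP$ has product form;
\item[(b)] every union of fewer than $2^{\aleph_0}$ Lebesgue null sets is null.
\end{itemize}
If $\cP$ has convex product form, the SCPS in (ii) can be chosen with $Q\lll\cP$.
\end{theorem}

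Assumption (b) follows from the continuum hypothesis, and also from Martin's axiom. It is used nowhere else in the paper.

\begin{remark}
Under efficient friction, NA$^\ell(\cP)$ is the strict no-arbitrage condition of \cite{BZ}, which asks that $\xi_0+\dots+\xi_t\in K_t$ q.s.\ imply $\xi_0+\dots+\xi_t=0$ q.s. In one direction, subtract this sum from $\xi_t$ to get a round trip. In the other, a round trip has $\xi_0+\dots+\xi_{T-1}=-\xi_T\in K_T$, so $\xi_T=0$, and one continues backward. Hence Theorem \ref{scps} contains \cite[Theorem 2]{BZ}.
\end{remark}

\subsection{Enlargement}

We now apply Proposition \ref{enlarge} to sets of pricing measures. For $O\in\cO$ put
\[U_O:=\Big\{z\in\Delta:\max_{y\in O}\ab{y,z}<0\Big\}.\]
Let $\cQ_u$ be the set of $Q\in\bP$ for which there is a CPS $(Q,Z)$ on $[u,T]$. Let $\cQ_u(O)$ be the subset for which $Z$ can be chosen with $Z_u\in U_O$ $Q$-a.s. In the next proof the price is treated as an additional coordinate, as in \cite{BDT}.

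\begin{lemma}\label{stable}
The sets $\cQ_u$ and $\cQ_u(O)$ are stable.
\end{lemma}

\begin{proof}
Let $U=\Delta$ or $U=U_O$. Consider the laws $\hat Q$ of $(\omega,z_u,\dots,z_T)$ on $\Omega\times\Delta^{T-u+1}$ with the following three properties. The marginal on $\Omega$ lies in $\bP$. The analytic set $\{z_u\in U,\ z_t\in K_t^*(\omega)\text{ for }t\geq u\}$ has full measure. Finally,
\[E^{\hat Q}[1_C(\omega)(z_{t+1}-z_t)]=0\]
for $u\leq t<T$ and all $C$ in a countable algebra generating the Borel sets of $\Omega_t$. By Lemma \ref{hull}, these laws form an analytic set $\hat\cQ$ that contains its mixtures.

The joint law of $(\omega,Z)$ under a CPS of the required kind belongs to $\hat\cQ$. Conversely, for $\hat Q\in\hat\cQ$ the process $Z_t:=E^{\hat Q}[z_t\,|\,\cF_t]$ is a martingale. We have $Z_u\in U$ by Jensen's inequality. Also $Z_t\in K_t^*$, because $\ab{k,Z_t}\geq0$ for every bounded $\cF_t$-measurable selector $k$ of $K_t$. So the set in question is the image of $\hat\cQ$ under the marginal map, and is analytic. Any of its mixtures lifts to a mixture of $\hat\cQ$ by the Jankov--von Neumann theorem.
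\end{proof}

Define
\[\cD_u:=\{R\in\bP:\text{NA}^\ell(R)\text{ holds on }[u,T]\}.\]
These sets increase with $u$ and are closed under countable convex combinations. Moreover $\cD_T=\bP$.

\begin{lemma}\label{modelwise}
Let $t<T$ and suppose that $\cD_{t+1}$ is rich. Every $P\in\bP$ is dominated by some $R\in\cD_{t+1}$ with the following property. For each $x\in\cL_t(R)$ there is a Borel set $B\subseteq\Omega_t$ with $R(B)=1$ such that $x1_B$ is Borel and belongs to $\bL_t$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{enlarge} to $\cD_{t+1}$ and the test $(\cQ_{t+1}(O))_{O\in\cO}$. Let $x\in\cL_t(R)$. If $Q\in\cQ_{t+1}(O)$ and $Q\ll R$, then the associated martingale satisfies $\ab{x,Z_{t+1}}\geq0$ $Q$-a.s.\ by Lemma \ref{classical}(a). Since $Z_{t+1}\in U_O$, this gives $Q(x\in O)=0$. So \eqref{pass} holds, and we obtain $B$.

Let $(Q,Z)$ be any CPS on $[t+1,T]$ with $Q\in\bP$. Suppose that $Q$ charges $B\cap\{\ab{x,Z_{t+1}}<0\}$. Then for some $O$ it charges
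\[B\cap\{x\in O\}\cap\{Z_{t+1}\in U_O\}\in\cF_{t+1}.\]
Conditioning on this event gives a member of $\cQ_{t+1}(O)$ that charges $B\cap\{x\in O\}$, which is impossible. Hence $\ab{x1_B,Z_{t+1}}\geq0$ $Q$-a.s. By Lemma \ref{classical}(c), $x1_B\in\cL_t(R')$ for every $R'\in\cD_{t+1}$. As $\cD_{t+1}$ is rich, $x1_B\in\bL_t$.
\end{proof}

\subsection{Aggregation}

The next two lemmas replace model-dependent trades by a single strategy. For product families we use the backward recursion of \cite{BZ}: $\tK_T:=K_T$ and
\[\Lambda_t(\omega):=\{y\in\R^d:y\in\tK_{t+1}(\omega,\cdot)\ \ \cP_t(\omega)\text{-q.s.}\},\qquad\tK_t:=\operatorname{cl}(K_t+\Lambda_t).\]
By \cite[Lemmas 6 and 7, Proposition 3]{BZ}, $\Lambda_t$ is an $\cF_t$-measurable closed convex cone and $\tK_t^*$ has an analytic graph. The proofs of these facts use neither efficient friction nor convexity of $\cP_t(\omega)$. In particular, $\tK_t$ is regular.

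\begin{lemma}\label{product}
If $\cP$ has product form and NA$^\ell(\cP)$ holds, then $\bL_t=\cL_t(\cP)$ for all $t<T$.
\end{lemma}

\begin{proof}
Step 1. If $x:\Omega_t\to\R^d$ is Borel and $x\in\tK_{t+1}$ q.s., then $x\in\Lambda_t$ q.s. Indeed, the set
\[\{(\omega,p):p\in\cP_t(\omega),\ p(x(\omega)\notin\tK_{t+1}(\omega,\cdot))>0\}\]
is analytic, and its projection is $\{x\notin\Lambda_t\}$. Choose a universally measurable selector. If a prior charged the projection, then using this selector there as its kernel at time $t$ would give a prior charging $\{x\notin\tK_{t+1}\}$.

Step 2. Every $x\in\bL_t$ lies in $\Lambda_t$ q.s. Given $P\in\cP$, take $R$ from Corollary \ref{transfer} for $\tK_1,\dots,\tK_T$. We show by backward induction that $x\in\cL_t(R)$ implies $x\in\Lambda_t$ $R$-a.s. First, $x\in\tK_{t+1}$ $R$-a.s. This is clear for $t=T-1$. For $t<T-1$ it holds because $x+\xi_{t+1}\in\cL_{t+1}(R)$, so that $x\in K_{t+1}+\Lambda_{t+1}$ $R$-a.s. By the choice of $R$, the Borel position $x1_B$ lies in $\tK_{t+1}$ q.s.\ for some $B$ of full $R$-measure. Now apply Step 1.

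Step 3. Every $\cF_t$-measurable $x$ with $x\in\Lambda_t$ q.s.\ belongs to $\cL_t(\cP)$. By Fubini's theorem $x\in\tK_{t+1}$ q.s., which settles the case $t=T-1$. Let $t<T-1$, and assume the claim at time $t+1$.

Let $y$ be a measurable selector of $(-K_{t+1})\cap\Lambda_{t+1}$. Then $y\in\cL_{t+1}(\cP)$, so $y$ is the first trade of a round trip. By NA$^\ell(\cP)$ all trades of this round trip can be reversed. Thus $-y\in-K_{t+1}$ q.s.\ and $-y\in\cL_{t+1}(\cP)$, and Step 2 gives $-y\in\Lambda_{t+1}$ q.s. Using a Castaing representation, we see that $(-K_{t+1})\cap\Lambda_{t+1}$ is q.s.\ a linear space. Therefore $K_{t+1}+\Lambda_{t+1}$ is q.s.\ closed \cite[Corollary 9.1.3]{Roc}.

By measurable selection, $x=k+x'$ q.s.\ for $\cF_{t+1}$-measurable $k\in K_{t+1}$ and $x'\in\Lambda_{t+1}$. Trade $-k$ at time $t+1$, and close $x'$ by the induction hypothesis.
\end{proof}

The second lemma uses transfinite pasting, a standard way to build universally measurable functions under the continuum hypothesis.

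\begin{lemma}\label{paste}
Assume (b). If $t<T$ and $\cD_{t+1}$ is rich, then every Borel $x\in\bL_t$ belongs to $\cL_t(\cP)$.
\end{lemma}

\begin{proof}
For $t=T-1$ we have $x\in K_T$ q.s., and the claim is clear. Let $t<T-1$. The set $\cD_{t+2}$ is rich, and we may assume the claim at time $t+1$.

Fix $\mu\in\fP(\Omega_{t+1})$. By Lemma \ref{moko} there are a polar Borel set $N\subseteq\Omega_{t+1}$ and $P\in\bP$ with $\mu(\,\cdot\setminus N)\ll P$ on $\Omega_{t+1}$. Take $R\gg P$ from Lemma \ref{modelwise} at time $t+1$. Since $x\in\cL_t(R)$, there is a trade $\xi_{t+1}$ with $y:=x+\xi_{t+1}\in\cL_{t+1}(R)$. So there is a Borel set $B\subseteq\Omega_{t+1}$ with $R(B)=1$ such that $y1_B$ is a Borel element of $\bL_{t+1}$. By the induction hypothesis, $y1_B\in\cL_{t+1}(\cP)$. We have found a Borel set $G:=B\cup N$ with $\mu(G)=1$, and trades after time $t$ that close $x$ q.s.\ on $G$.

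List $\fP(\Omega_{t+1})$ as $(\mu_\alpha)_{\alpha<2^{\aleph_0}}$, with corresponding sets $G_\alpha$ and trades $\xi^\alpha$. By (b), for any Borel probability measure on a Polish space, a union of fewer than $2^{\aleph_0}$ null sets is null, and a union of fewer than $2^{\aleph_0}$ measurable sets is measurable. So the sets
\[D_\alpha:=G_\alpha\setminus\bigcup_{\beta<\alpha}G_\beta\]
belong to $\cF_{t+1}$. They partition $\Omega_{t+1}$, because all Dirac measures are listed. Each $\mu_\gamma$ is carried by $\bigcup_{\alpha\leq\gamma}D_\alpha$, and hence, by (b), by countably many of the $D_\alpha$.

Put $\xi_s:=\xi_s^\alpha$ on $D_\alpha$, for $s>t$. Every probability measure on $\Omega_s$ is carried by countably many $D_\alpha$, so $\xi_s$ is $\cF_s$-measurable. For the same reason, $x+\xi_{t+1}+\dots+\xi_T=0$ almost surely under every prior.
\end{proof}

\subsection{Proofs of Theorems \ref{cps} and \ref{scps}}

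\begin{proof}[Proof of Theorem \ref{cps}]
Suppose that there is no free lunch, and let $P\in\cP$. If $\cQ_0\neq\emptyset$, Lemmas \ref{moko} and \ref{stable} give a $\cQ_0$-polar Borel set $B$ and $Q\in\cQ_0$ with $P(\,\cdot\setminus B)\ll Q$. If $\cQ_0=\emptyset$, put $B:=\Omega$. For every $R\in\bP$, the claim $1_B\mathbf 1$ lies in the closure of $A_T$ in $L^0(R)$. Otherwise Lemma \ref{classical}(b) would produce a member of $\cQ_0$ charging $B$. Hence $B$ is polar. It follows that $\cQ_0\neq\emptyset$ and $P\ll Q$.

Conversely, let $(Q,Z)$ be a CPS with $Q\in\bP$. For a strategy with positions $x_t$, summation by parts gives
\[\ab{Z_T,x_T}\leq\sum_{t<T}\ab{x_t,Z_{t+1}-Z_t}\quad Q\text{-a.s.}\]
Since $Z$ is a martingale, the cone of random variables dominated by such sums is closed in $L^0(Q)$ and meets $L^0_+(Q)$ only at zero \cite{KSt}. If $B$ were a free lunch, this cone would contain $\ab{Z_T,1_B\mathbf 1}=1_B$, so $Q(B)=0$. As every prior is dominated by such a $Q$, the set $B$ would be polar.
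\end{proof}

\begin{proof}[Proof of Theorem \ref{scps}]
The implication (ii$'$)$\Rightarrow$(ii) is trivial. By Lemma \ref{classical}(d), NA$^\ell(Q)$ holds for every SCPS $(Q,Z)$. This gives (ii)$\Rightarrow$(i).

(ii$'$)$\Rightarrow$(i$'$). Let $x\in\bL_t$ with $x\in-K_t$ q.s., and let $R\in\bP$. Choose an SCPS with $R\ll Q\in\bP$. Under $Q$, the position $x$ is the first trade of a round trip, which can be reversed by NA$^\ell(Q)$. Hence $-x\in-K_t$ $R$-a.s.\ and $-x\in\cL_t(R)$. Since $R$ is arbitrary, the cone in (i$'$) contains $-x$.

Now assume either (i$'$), or (i) together with (a) or (b). We prove (ii$'$). By Lemma \ref{classical}(d) it suffices to show that $\cD_0$ is rich. The set $\cD_T$ is rich. Suppose that $\cD_{t+1}$ is rich, let $P\in\bP$, and take $R\in\cD_{t+1}$ from Lemma \ref{modelwise}. We show that $R\in\cD_t$.

Let $\xi_t+\dots+\xi_T=0$ $R$-a.s. Then $\xi_t\in\cL_t(R)$, so $x:=\xi_t1_B$ is a Borel element of $\bL_t$ for some $B$ of full $R$-measure. It takes values in $-K_t$. We claim that
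\begin{equation}\label{reverse}
x\in K_t^0\ \text{ q.s.}\qquad\text{and}\qquad-x\in\bL_t.
\end{equation}
Under (i$'$) this is immediate. Under the other hypotheses, $x\in\cL_t(\cP)$ by Lemma \ref{product} or Lemma \ref{paste}, and \eqref{reverse} follows from NA$^\ell(\cP)$.

By \eqref{reverse}, $\xi_t\in K_t^0$ $R$-a.s., and $-\xi_t+\eta_{t+1}+\dots+\eta_T=0$ $R$-a.s.\ for some strategy $\eta$. Then $\sum_{s>t}(\xi_s+\eta_s)=0$ $R$-a.s. Since $R\in\cD_{t+1}$, we get $\xi_s+\eta_s\in K_s^0$ for $s>t$. Therefore $\xi_s=(\xi_s+\eta_s)-\eta_s\in K_s$, that is, $\xi_s\in K_s^0$ $R$-a.s. Thus $R\in\cD_t$.

The last assertion follows from Lemma \ref{purify}, applied to a Borel version of $Z$ and the sets $\{Z_t\in\Delta\cap\ri K_t^*\}$.
\end{proof}

\begin{remark}\label{splif}
The following three-asset market shows what is at stake in (b). Let $T=2$ and $\Omega_1=\{-1,1\}^{\mathbb N}$. Write $\omega_1=(a_n)$, and let $\varepsilon,\eta$ be the first two coordinates of $\omega_2$. For $\sigma=\pm1$, let $\mathcal N_\sigma$ be the Borel set of laws under which $a_n\to\sigma$ in probability. Fix a law $\kappa_\sigma$ under which $\varepsilon$ is a fair sign and $\eta=\sigma\varepsilon$. Put
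\[\cP:=\{\mu\otimes\kappa_\sigma:\mu\in\mathcal N_\sigma,\ \sigma=\pm1\}.\]
Besides cash there is a frictionless stock with prices $2$, $2$, $2+\varepsilon$. A second stock has price $7/2$ at time $0$, bid $1$ and ask $7$ at time $1$, and price $4+\eta$ at time $2$.

Under any $Q\in\bP$ we have $a_n\to\varepsilon\eta$ in probability, by Lemma \ref{hull}. So $\varepsilon\eta$ is known at time $1$. If the first stock is a $Q$-martingale, then $E^Q[4+\eta]=4\neq7/2$. Hence there is no CPS with $Q\in\bP$.

Consider a round trip that buys $\theta$ and $\theta_1$ shares of the second stock at times $0$ and $1$, and holds $h$ shares of the first stock in the second period. Testing both values of $\varepsilon$ gives
\[|\theta+\theta_1+\sigma h|\leq\theta/2-3|\theta_1|\qquad\mathcal N_\sigma\text{-q.s.},\quad\sigma=\pm1.\]
If $\theta=0$, then $\theta_1=h=0$ and all trades are reversible. Otherwise $\theta>0$ and $\sigma h<0$. So NA$^\ell(\cP)$ can fail only if some universally measurable set carries all of $\mathcal N_1$ and is $\mathcal N_{-1}$-polar.

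Blackwell \cite{Bla} proved that no Borel set has this property. Thus (i)$\Rightarrow$(ii) is false for $d=3$ if only Borel strategies are admitted. A proof for universally measurable strategies without (a) or (b) would have to produce such a set. With one stock the difficulty does not arise, because the liquidation rule of Section \ref{sec:dynamic} is the same in all models.
\end{remark}

\section*{Appendix}

The first lemma collects single-measure facts that are essentially known \cite{KRS03,KSa,Rok,Sch}. We derive them for our cones from the closedness theorem of \cite{KRS03}, which reads as follows. Let $N_t\subseteq L^0(\R^d,\cF_t)$ be closed convex cones, stable under multiplication by nonnegative $\cF_t$-measurable functions. If $\sum_t\xi_t=0$ with $\xi_t\in N_t$ forces $\xi_t\in N_t\cap(-N_t)$, then $\sum_tN_t$ is closed in probability.

\begin{lemma}\label{classical}
Let $R\in\bP$. Let $A_{u,T}$ be the set of sums $\xi_u+\dots+\xi_T$, and let $x$ be $\cF_u$-measurable.
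\begin{itemize}
\item[(a)] If $(Q,Z)$ is a CPS on $[u,T]$ and $-x\in A_{u,T}$ $Q$-a.s., then $\ab{x,Z_u}\geq0$ $Q$-a.s.
\item[(b)] If $f$ is bounded and not in the closure of $A_{u,T}$ in $L^0(R)$, there is a CPS on $[u,T]$ with $Q\ll R$ and $E^Q\ab{Z_T,f}>0$.
\item[(c)] Let NA$^\ell(R)$ hold on $[u,T]$. If $\ab{x,Z_u}\geq0$ $Q$-a.s.\ for every CPS on $[u,T]$ with $Q\ll R$, then $-x\in A_{u,T}$ $R$-a.s.
\item[(d)] NA$^\ell(R)$ holds if and only if there is an SCPS with $Q\sim R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use backward induction on $u$, and put $y:=x+\xi_u$. If $u=T$, then $y=0$. Otherwise $\ab{y,Z_{u+1}}\geq0$, and conditioning on $\cF_u$ gives $\ab{y,Z_u}\geq0$. In both cases $\ab{x,Z_u}\geq\ab{y,Z_u}\geq0$.

(b) Separate $f$ in $L^1(R)$ from the sums of bounded trades. This yields a bounded $Y_T$ with $E^R\ab{Y_T,f}>0$ and $E^R\ab{Y_T,\xi_t}\leq0$ for all bounded trades $\xi_t$, $t\geq u$. Then $Y_t:=E^R[Y_T|\cF_t]\in K_t^*$. Apply \eqref{norm}.

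(c) The cone $A_{u,T}$ is closed by the theorem quoted above. Apply (b) to $f:=-x/(1+|x|)$, and multiply the resulting trades by $1+|x|$.

(d) Let $(Q,Z)$ be an SCPS and consider a round trip, with positions $x_t$ and $x_{-1}:=0$. By (a), $\ab{x_t,Z_{t+1}}\geq0$ for $t<T$, and hence $\ab{x_t,Z_t}\geq0$ for all $t$. If $\ab{x_{t-1},Z_t}=0$, then $\ab{x_t,Z_t}=\ab{\xi_t,Z_t}\leq0$, so both sides vanish. The martingale property then gives $\ab{x_t,Z_{t+1}}=0$. By induction $\ab{\xi_t,Z_t}=0$ for all $t$. Since $Z_t\in\ri K_t^*$, we get $\xi_t\in K_t^0$.

Conversely, assume NA$^\ell(R)$. For an $R$-martingale $Y$ with $Y_t\in K_t^*$, put $M_t(Y):=K_t\cap Y_t^\perp$. Then $Y_t\in\ri K_t^*$ if and only if $M_t(Y)=K_t^0$. A convergent series of such martingales with positive weights corresponds to the intersection of the cones $M_t$. So $\sum_tE^R[\dim M_t(Y)]$ attains its minimum at some $Y$.

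Suppose that $M_t(Y)\neq K_t^0$ with positive probability. Choose a bounded selector $k$ of $M_t(Y)$ that lies outside $K_t^0$ with positive probability. By NA$^\ell(R)$, $k$ is not in the closed cone $A_{0,T}$. The proof of (b) gives a martingale $Y'$ with $Y'_s\in K_s^*$ for all $s$ and $E^R\ab{Y'_t,k}>0$. Where $\ab{Y_t',k}>0$ we have $\dim M_t(Y+Y')<\dim M_t(Y)$, contradicting minimality. So $Y_t\in\ri K_t^*$ for all $t$, and \eqref{norm} gives the SCPS.
\end{proof}

The second lemma relies on \cite[Theorem 4.5]{BN15}. That theorem states the following for a family of convex product form and a Borel adapted process $S$. If the nodes at which the one-period market has a quasi-sure arbitrage form a polar set, then every prior is dominated by a martingale measure for $S$ that is itself dominated by a prior.

\begin{lemma}\label{purify}
Let $\cP$ have convex product form, and let $P\in\cP$ and $P\ll Q\in\bP$. Let $S_t:\Omega_t\to\R^d$ be a Borel $Q$-martingale, and let $G_t\in\cF_t$ satisfy $Q(G_t)=1$. Then there is $Q'$ with $P\ll Q'\lll\cP$ such that $S$ is a $Q'$-martingale and $Q'(G_t)=1$ for all $t$.
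\end{lemma}

\begin{proof}
Let $Q_t(\omega)$ be Borel conditional laws of $Q$, and let $\Gamma_t(\omega)$ be the support of $S_{t+1}(\omega,\cdot)$ under $Q_t(\omega)$. Write $G_{t+1}(\omega)$ for the section of $G_{t+1}$. Going backward in time, shrink the $G_t$ to Borel sets of full $Q$-measure such that $S_t\in\Gamma_{t-1}$ on $G_t$ for $t\geq1$, and such that for $t<T$ and $\omega\in G_t$:
\begin{itemize}
\item[(1)] $Q_t(\omega)$ is carried by $G_{t+1}(\omega)$, and $E^{Q_t(\omega)}[S_{t+1}(\omega,\cdot)]=S_t(\omega)$;
\item[(2)] for every open rational ball $V$ that meets $\Gamma_t(\omega)$, some member of $\cP_t(\omega)$ charges the set $G_{t+1}(\omega)\cap\{S_{t+1}(\omega,\cdot)\in V\}$.
\end{itemize}
To see that (2) holds $Q$-a.s., let $E:=G_{t+1}\cap\{S_{t+1}\in V\}$, and let $N$ be the co-analytic set of $\omega$ whose section $E(\omega)$ is $\cP_t(\omega)$-polar. By Fubini's theorem $E\cap(N\times\Omega_1)$ is polar, hence $Q$-null. So for $Q$-almost every $\omega\in N$, the ball $V$ misses $\Gamma_t(\omega)$.

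Put $\cP'_t(\omega):=\cP_t(\omega)$ for $\omega\notin G_t$, and
\[\cP_t'(\omega):=\{p(\,\cdot\,|\,G_{t+1}(\omega)):p\in\cP_t(\omega),\ p(G_{t+1}(\omega))>0\},\qquad\omega\in G_t.\]
These sets are nonempty and convex, with analytic graphs. Let $\cP'$ be the resulting product family. As $G_0=\Omega_0$, every member of $\cP'$ is carried by $\bigcap_tG_t$. We have $P\in\cP'$, because $P(G_t)=1$ for all $t$. Each member of $\cP'$ is dominated by a member of $\cP$, by the Jankov--von Neumann theorem applied to $\{(\omega,p',p):p'\ll p\in\cP_t(\omega)\}$.

For $\omega\in G_t$, the $\cP'_t(\omega)$-quasi-sure support of $S_{t+1}(\omega,\cdot)$ is $\Gamma_t(\omega)$, by (2). If $\ab{h,z-S_t(\omega)}\geq0$ for all $z\in\Gamma_t(\omega)$, then (1) forces equality on $\Gamma_t(\omega)$. So there is no one-period arbitrage at $\omega$. The theorem of \cite{BN15}, applied to $\cP'$, gives a martingale measure $Q'$ with $P\ll Q'\lll\cP'$. It has the required properties.
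\end{proof}

\end{document}
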